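\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Superfluid matrix and drag of $SU(N)$ Bose gas from absolute zero to the critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The superfluid density of the $N$-component Bose gas with species-independent repulsion is an $N\times N$ matrix, but the large-$N$ theory has so far given only its eigenvalue for a common flow of all components. We obtain the whole matrix, with eigenvalues to order $1/N$, at any coupling and at all temperatures below $T_c$. The splitting of the eigenvalues is the Andreev-Bashkin drag. At this order it is positive and bounded from above by the Bogoliubov-type formula. At both ends of the temperature interval we go further. The $T^{3/2}$ terms of the matrix are found for every $N\ge2$ and any coupling in terms of the magnon mass $m^*$; the counterflow eigenvalue rises with temperature if $m^*/m>3N/4$. In the critical region of the dilute three-dimensional gas, the next-order correction to the drag is obtained in closed form and cancels against that of the condensate. The drag therefore remains proportional to $(T_c-T)^2$ across the fluctuation region, and its critical exponent is $2+O(1/N^2)$.
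\end{abstract}

\maketitle

\section{Introduction}

A mixture of superfluids has more than one superfluid density. Andreev and Bashkin \cite{AB} extended the two-fluid picture \cite{Tisza,Landau} to such systems and showed that the superflow of one species carries along some mass of the others. The response to a flow is thus a matrix, and its off-diagonal elements, the drag, are produced entirely by fluctuations. Fil and Shevchenko \cite{FS} calculated them in the Bogoliubov approximation. Later studies connected the drag with spin sound, effective masses and current correlations \cite{Nespolo,Romito}, and Ota and Giorgini \cite{OG} reached temperatures of order $T_c$ within the Popov theory. These finite-temperature formulas require weak coupling and do not apply in the fluctuation region near $T_c$. The current-current coupling is known to be an irrelevant perturbation there \cite{Dahl}, but we know of no calculation of the way the drag vanishes.

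Uniform condensates \cite{Gaunt}, spin superflow \cite{Fava} and coherent magnons \cite{Marti} have all been realized with cold atoms, whose scattering lengths often depend only weakly on the internal state. The corresponding $SU(N)$-symmetric gas is a superfluid ferromagnet \cite{EL,Lamacraft,Barnett,Armaitis}. It also admits the $1/N$ expansion \cite{Andersen,Chien,HP19}, which does not rely on weak coupling. With this method Hryhorchak and Pastukhov \cite{HP} found the condensate and superfluid densities to order $1/N$ in the whole condensed phase. They gave all components the same velocity and represented the superfluid matrix by a multiple of the unit matrix. Our aim is to determine the full matrix, whose eigenvalues turn out to differ already at order $1/N$, and then to carry the calculation beyond that order at low temperatures and near $T_c$.

\section{Formulation}

We use the model of Ref.~\cite{HP} in three dimensions, with $\hbar=k_B=1$, weight $e^{-S}$ and
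\begin{equation}\label{S}
S=\int dx\Big\{\psi^*_\sigma\Big(\partial_\tau-\frac{\nabla^2}{2m}-\mu+i\varphi\Big)\psi_\sigma+\frac{N}{2g}\varphi^2\Big\}.
\end{equation}
Here $x=(\tau,{\bf r})$, the index $\sigma=1,\ldots,N$ is summed over, and the auxiliary field $\varphi$ mediates a contact repulsion $g/N$, with $g=4\pi a/m$. The total density is $Nn$. We write $\varepsilon_k=k^2/2m$, $K=(\omega,{\bf k})$ with bosonic Matsubara frequency $\omega$, and $\int_K=(T/V)\sum_K$. The Bose function is $n_B$, and $n_T=\zeta(3/2)(mT/2\pi)^{3/2}$.

Symmetry fixes the form of the superfluid matrix. Let $\Omega$ be the grand potential at a prescribed condensate $\bar\psi=\langle\psi\rangle=\sqrt{Nn_0}\,z({\bf r})$, where $z$ is a slowly varying unit vector in $\mathbb C^N$. The gradient of $z$ has a part along $iz$, measured by ${\bf w}=-iz^\dagger\nabla z$, and a part orthogonal to $z$. The subgroup of $U(N)$ that fixes $z$ acts irreducibly on each part, so there are exactly two stiffnesses:
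\begin{equation}\label{grad}
\frac{\delta\Omega}{V}=\frac{N}{2m}\left[n_s{\bf w}^2+n_\perp\left(|\nabla z|^2-{\bf w}^2\right)\right].
\end{equation}
Take $z_\sigma=\sqrt{p_\sigma}\,e^{i{\bf q}_\sigma{\bf r}}$ with ${\bf q}_\sigma=m{\bf v}_\sigma$, and denote averages with the weights $p_\sigma$ by a bar. Then
\begin{equation}\label{twist}
\frac{\delta\Omega}{V}=Nn_\perp\overline{\varepsilon_q}+\Delta\,\varepsilon_{\bar q},\qquad \Delta\equiv N(n_s-n_\perp).
\end{equation}
Comparison with $\frac m2\sum n_s^{\sigma\sigma'}{\bf v}_\sigma{\bf v}_{\sigma'}$ gives
\begin{equation}\label{matrix}
n_s^{\sigma\sigma'}=Nn_\perp p_\sigma\delta_{\sigma\sigma'}+\Delta\,p_\sigma p_{\sigma'}.
\end{equation}
For equal populations, $p_\sigma=1/N$, the eigenvalue $n_s$ belongs to the common flow, the $(N-1)$-fold eigenvalue $n_\perp$ belongs to counterflows, and each off-diagonal element equals $\Delta/N^2$. These are linear-response coefficients, and they say nothing about critical velocities.

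We now calculate them. The chosen condensate has uniform total density, so the saddle point $\varphi_0$ is uniform too. Integrating out the noncondensed fields and then the Gaussian fluctuations of $\varphi$, we get
\begin{align}\label{Omega}
\frac{\Omega}{V}={}&N\Big[\frac{\varphi_0^2}{2g}+n_0(\overline{\varepsilon_q}-\tilde\mu)+\frac TV\sum_{\bf k}\ln\big(1-e^{(\tilde\mu-\varepsilon_k)/T}\big)\Big]\nonumber\\
&+\frac12\int_K\ln\left[1+g\Pi_T(K)+g\Pi_q(K)\right],
\end{align}
where $\tilde\mu=\mu-i\varphi_0$. Below $T_c$ one has $\tilde\mu=O(1/N)$, so in the last term we may use $G_K=1/(\varepsilon_k-i\omega)$. The polarizations of the thermal cloud and of the condensate are
\begin{align}
\Pi_T(K)&=\int_{K'}G_{K'}G_{K'+K},\\
\Pi_q(K)&=n_0\sum_\sigma p_\sigma\left[G_{\omega,{\bf q}_\sigma+{\bf k}}+G_{-\omega,{\bf q}_\sigma-{\bf k}}\right].
\end{align}
At rest, $\Pi_q$ reduces to $\Pi_0=2n_0\varepsilon_k/(\varepsilon_k^2+\omega^2)$. The propagator of $\varphi$ is then $U_K/N$, with the screened interaction
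\begin{equation}
U_K=\left[g^{-1}+\Pi_T(K)+\Pi_0(K)\right]^{-1}.
\end{equation}
The condition $-\partial\Omega/\partial\mu=NVn$ gives the condensate density studied in Refs.~\cite{HP19,HP}. In Matsubara form it is determined by
\begin{equation}\label{n0}
n=n_0+n_T-\frac1N\int_KG_K^2\left(n_0U_K+\Sigma_K-\Sigma_0\right),
\end{equation}
where $\Sigma_K=\int_{K'}U_{K'}G_{K+K'}$.

Since $\Omega$ is stationary in $n_0$ and $\varphi_0$, only its explicit dependence on ${\bf q}_\sigma$ contributes to Eq.~(\ref{twist}). The first-order change of $\Pi_q$ and the angular average of the second-order change are
\begin{align}
\Pi^{(1)}&=-4in_0\frac{{\bf k}\bar{\bf q}}{m}\frac{\varepsilon_k\omega}{(\varepsilon_k^2+\omega^2)^2},\label{P1}\\
\Pi^{(2)}&=n_0\overline{\varepsilon_q}\left[\tfrac43\varepsilon_kG_K^3-G_K^2+{\rm c.c.}\right].
\end{align}
The last term of Eq.~(\ref{Omega}) changes by $\frac12\int_K[U\Pi^{(2)}-\frac12(U\Pi^{(1)})^2]$. The angular average of $({\bf k}\bar{\bf q}/m)^2$ is $\frac43\varepsilon_k\varepsilon_{\bar q}$, and therefore
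\begin{align}
n_\perp&=n_0\Big[1+\frac1N\int_KU_K\left(\tfrac43\varepsilon_kG_K^3-G_K^2\right)\Big],\label{nperp}\\
\Delta&=\frac{16}{3}n_0^2\int_K\frac{U_K^2\,\varepsilon_k^3\,\omega^2}{(\varepsilon_k^2+\omega^2)^4}.\label{Delta}
\end{align}
Both sums converge in the infrared, since $U_K\le\varepsilon_k/2n_0$ at $\omega=0$. Equations (\ref{matrix}), (\ref{nperp}) and (\ref{Delta}) give the superfluid matrix in the whole condensed phase and are our first main result. Three comments are in order.

First, the result of Ref.~\cite{HP} is recovered as the eigenvalue $n_s=n_\perp+\Delta/N$. With $g_K=g/[1+g\Pi_T(K)]$ and $E_K^2=\varepsilon_k^2+2n_0g_K\varepsilon_k$, the two formulas derived there give
\begin{align}\label{source}
N(n_s-n_0)=\int_K\Big[&\frac{i\omega+\varepsilon_k+n_0g_K}{E_K^2+\omega^2}\nonumber\\
&-\frac{2\varepsilon_k}{3}\frac{E_K^2-\omega^2}{(E_K^2+\omega^2)^2}\Big].
\end{align}
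The first term equals $G_K-n_0U_KG_K^2$. The second is $-\frac13\varepsilon_k\partial_\omega^2\ln[(\varepsilon_k^2+\omega^2)(1+g_K\Pi_0)]$, differentiated at fixed $g_K$. The free-particle pieces add up to $V^{-1}\sum_{\bf k}(n_B+\frac23\varepsilon_kn_B')=0$. What is left of the second term is $\frac13\varepsilon_k[(U_K\partial_\omega\Pi_0)^2-U_K\partial_\omega^2\Pi_0]$. Since $\partial_\omega^2\Pi_0=-2n_0(G_K^3+{\rm c.c.})$, the total is $N(n_\perp-n_0)+\Delta$.

Second, $\Delta>0$ whenever $n_0>0$, so the matrix is not diagonal, and the splitting is of the same order as the corrections kept in Ref.~\cite{HP}. Moreover, $\Pi_T\ge0$ at Matsubara frequencies. Dropping $\Pi_T$, as the Bogoliubov and Popov theories do, thus gives an upper bound on Eq.~(\ref{Delta}) at given $n_0$: screening by the thermal cloud reduces the drag.

Third, the derivation extends to a stable uniform mixture of several families $\alpha$, each with $N$ components, masses $m_\alpha$ and couplings $g_{\alpha\beta}/N$. The logarithm in Eq.~(\ref{Omega}) becomes that of a determinant, and $U=(g^{-1}+\Pi)^{-1}$ is a matrix, with $\Pi$ diagonal. Different families are coupled only by $-\frac14\int_K\sum_{\alpha\beta}U_{\alpha\beta}^2\Pi^{(1)}_\alpha\Pi^{(1)}_\beta$. By Eq.~(\ref{P1}), the coefficient of $\bar{\bf v}_1\bar{\bf v}_2$ in $\delta\Omega/V$ is
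\begin{equation}
\rho_{12}=\frac83n_{01}n_{02}\int_K\frac{U_{12}^2\,k^2\omega^2\,\varepsilon_{1k}\varepsilon_{2k}}{(\varepsilon_{1k}^2+\omega^2)^2(\varepsilon_{2k}^2+\omega^2)^2}.
\end{equation}
For two families and $\Pi_T=0$, the summand is $g_{12}^2k^2\omega^2\varepsilon_{1k}\varepsilon_{2k}/\prod_\pm(E_\pm^2+\omega^2)^2$, where $E_\pm$ are the Bogoliubov branches. Its frequency sum is Eq.~(28) of Ref.~\cite{FS}.

\section{Analytical results and discussion}

At low temperatures the expansion in $1/N$ can be avoided altogether. The ground state of bosons with species-independent forces is fully polarized \cite{EL}. We assume only that it is a superfluid with a finite sound velocity $c$. To second order in gradients, the effective Lagrangian for the local density $n$ and the unit vector $z$ is
\begin{equation}\label{L}
\frac{\mathcal L}{N}=nz^\dagger\partial_\tau z+e(n)+\frac{n{\bf w}^2}{2m}+\frac{n\left(|\nabla z|^2-{\bf w}^2\right)}{2m^*},
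\end{equation}
where $e(n)$ is the ground-state energy density per component. Particle-number conservation and Galilean invariance fix the first and third coefficients. The parameter $m^*$ is the mass of the $N-1$ magnon branches, and a sum rule gives $m^*\ge m$ \cite{Kunimi}. The known ground-state values $n_s=n$ and $n_\perp=nm/m^*$ \cite{Fuchs,Nespolo} can be read off directly.

Put $z=e^{i\theta}\zeta$ with $\zeta=(\sqrt{1-|b|^2},b_2,\ldots,b_N)$, so that $\sqrt{Nn}\,b_\sigma$ are canonical Bose fields. Their thermal averages are
\begin{equation}
\langle|b_\sigma|^2\rangle=\frac{n_M}{Nn},\qquad n_M=\Big(\frac{m^*}{m}\Big)^{3/2}n_T.
\end{equation}
Zero-point fluctuations are already contained in the parameters of Eq.~(\ref{L}). Thermal magnons have $\omega\sim T$ and $k^2\sim m^*T$, so $\omega^2/c^2k^2=O(T)$. For them the fluid is incompressible up to relative corrections $O(T)$. In this limit, used for spin dynamics in Refs.~\cite{Lamacraft,Barnett}, integration over $\theta$ removes the longitudinal part of ${\bf w}$ and leaves
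\begin{equation}\label{H}
H=Nn\int d{\bf r}\Big[\frac{|\nabla\zeta|^2-{\bf w}^2}{2m^*}+\frac{{\bf w}_t^2}{2m}\Big].
\end{equation}
Now ${\bf w}=-i\zeta^\dagger\nabla\zeta$, and its transverse part ${\bf w}_t$ includes the uniform component. A flow along $x$ is imposed by $\partial_x\to\partial_x+iQ$, with $Q$ a constant Hermitian matrix.

For the common flow, $Q$ is $q$ times the unit matrix. The Hamiltonian gains $NnV\varepsilon_q+qP_x/m$, where ${\bf P}$ is the total momentum of the magnons. Their Doppler shift lowers the free energy by $(N-1)(m^*/m)n_MV\varepsilon_q$. This is Landau's argument \cite{Landau}.

For a counterflow we take $Q_{12}=Q_{21}=q$, with all other elements zero. Up to a total derivative and terms cubic in $b$, the $q$-dependent part of $|\nabla\zeta|^2$ is $q^2(1-\sum_{\sigma\ge3}|b_\sigma|^2)$. In addition, ${\bf w}$ acquires the linear term $q(b_2+b_2^*)\hat{\bf x}$. Its mean square is $2q^2n_M/Nn$, and the transverse part carries the fraction $\langle1-k_x^2/k^2\rangle=2/3$ of it. First-order perturbation theory gives
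\begin{equation}
\frac{\delta\Omega}{V}=q^2\Big[\frac{Nn-(N-2)n_M-2n_M}{2m^*}+\frac{2n_M}{3m}\Big].
\end{equation}

Higher gradients and compressibility change these thermal terms by a relative amount $O(T)$, and each further magnon loop by $O(T^{3/2})$. Thermal phonons contribute $O(T^4)$ to the stiffnesses and $O(T^2)$ to the condensate, whose magnon depletion follows from $\langle\zeta_1\rangle^2$. For every $N\ge2$ and any coupling we therefore have
\begin{align}
n_s&=n-\Big(1-\frac1N\Big)\frac{m^*}{m}n_M+O(T^{5/2}),\label{lows}\\
n_\perp&=\frac{m}{m^*}(n-n_M)+\frac{4n_M}{3N}+O(T^{5/2}),\label{lowp}\\
\frac{n_0}{n_0|_{T=0}}&=1-\Big(1-\frac1N\Big)\frac{n_M}{n}+O(T^2).
\end{align}
This is our second main result. It contains all orders in $1/N$, and its only input is $m^*$, which is itself fixed by the ground-state drag.

The last explicit term of Eq.~(\ref{lowp}) is the kinetic energy of the vortical flow that magnons create in a twisted condensate. It is absent from the spin stiffness inferred for $N=2$ from the free-magnon dispersion in Ref.~\cite{Armaitis}, and it does not disappear at weak coupling. Because of it, $n_\perp$ \emph{increases} with temperature when $m^*/m>3N/4$, which for a binary mixture means $m^*>3m/2$. The drag, on the other hand, always starts to decrease:
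\begin{equation}\label{lowD}
\Delta\simeq Nn\Big(1-\frac{m}{m^*}\Big)-\Big[(N-1)\frac{m^*}{m}-N\frac{m}{m^*}+\frac43\Big]n_M,
\end{equation}
and the square bracket is at least $1/3$.

The two independent calculations can be compared. At $T=0$, Eq.~(\ref{Delta}) gives
\begin{equation}
\Delta=\frac{4g^2n^2}{3V}\sum_{\bf k}\frac{\varepsilon_k^2}{E_k(\varepsilon_k+E_k)^3}=n\delta,\quad \delta=\frac{64}{45}\sqrt{\frac{na^3}{\pi}},
\end{equation}
where $E_k$ is the Bogoliubov spectrum. Hence $m^*/m=1+\delta/N$, the usual Bose-polaron mass, and Eq.~(\ref{lowD}) predicts the thermal correction $-(2\delta+\frac13)n_T$ at large $N$. In Eq.~(\ref{Delta}), two regions contribute at order $T^{3/2}$. For $\varepsilon_k,\omega\sim gn$ we have $\Pi_T=2n_T\varepsilon_k/(\varepsilon_k^2+\omega^2)$, so $U_K$ keeps its ground-state value. Only the prefactor $n_0^2=(n-n_T)^2$ changes, which gives $-2\delta n_T$. For $\varepsilon_k,\omega\sim T$ we have $U_K=1/\Pi_0$, and the summand with its prefactor is $\frac43\varepsilon_k\omega^2/(\varepsilon_k^2+\omega^2)^2$. Its thermal part is $\frac{2}{3V}\sum_{\bf k}(n_B+\varepsilon_kn_B')=-n_T/3$. Both terms agree with Eq.~(\ref{lowD}).

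We turn to the dilute gas at $gn\ll T\le T_c$. Only $\omega\ne0$ enters Eq.~(\ref{Delta}), and for these frequencies $U_K=g[1+O(gn/T)]$. Using
\begin{equation*}
\int_0^\infty\frac{\varepsilon^{7/2}\,d\varepsilon}{(\varepsilon^2+\omega^2)^4}=\frac{5\sqrt2\,\pi}{256}|\omega|^{-7/2},
\end{equation*}
we find
\begin{equation}\label{high}
\Delta=\frac{5}{24\pi}\,n_T\Big(\frac{gn_0}{T}\Big)^2.
\end{equation}
Critical fluctuations are static, so they affect $\Delta$ only at the next order, that is, at order $1/N^2$ in $n_s-n_\perp$. We now calculate this order.

Integrating out the modes with $\omega\neq0$ leaves a classical field theory \cite{BBZ,Prokofev}. Its kinetic and quartic terms are invariant under $O(2N)$ rotations of the real components $u^a$ of $\psi$, and this symmetry alone would force $n_s=n_\perp$. The leading operator that breaks it, while respecting $U(N)$ and time reversal, is $\kappa{\bf j}^2$ with ${\bf j}={\rm Im}\,\psi^\dagger\nabla\psi$. It is first generated at order $g^2$. Among the quartic one-loop diagrams of this order, all except the ring with two condensate polarizations depend on $\psi$ only through $\psi^\dagger\psi$. That ring is what Eq.~(\ref{high}) contains. Thus, for any $N$ and up to relative corrections $O(gn/T)$,
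\begin{equation}
2m\kappa N^2=\frac{5}{24\pi}\frac{n_Tg^2}{T^2}.
\end{equation}
To first order in $\kappa$, Eq.~(\ref{grad}) gives
\begin{equation}\label{first}
\Delta\,\varepsilon_q=\kappa\left[\langle{\bf j}^2\rangle_1-\langle{\bf j}^2\rangle_2\right].
\end{equation}
The averages are taken in the $O(2N)$-symmetric theory, with $z=(e^{iqx},0,\ldots)$ and $z=(\cos qx,\sin qx,0,\ldots)$, respectively. These two states are related by an $O(2N)$ rotation.

Introduce ${\bf J}^{ab}=u^a\nabla u^b-u^b\nabla u^a$. Then ${\bf j}=\frac12A_{ab}{\bf J}^{ab}$, where $A$ is antisymmetric and $A^2=-1$. The product ${\bf J}^{ab}{\bf J}^{cd}$ has the index symmetries of a curvature tensor. It splits into a totally traceless part $W$, a traceless part of rank two, and a scalar. The rank-two part drops out of ${\bf j}^2$ because $A^2=-1$, and the scalar cancels in Eq.~(\ref{first}). To second order in gradients, the only tensor with the symmetry of $W$ that can be built from the condensate is $W[\bar\psi]$ itself. Hence $\langle W\rangle=C\,W[\bar\psi]$, and Eq.~(\ref{high}) is multiplied by a single number $C$.

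Any component of $W$ determines $C$. We choose
\begin{equation}
\mathcal O=(\psi_1\nabla\psi_2-\psi_2\nabla\psi_1)^2,
\end{equation}
which is traceless because it contains no $\psi^*$. We take $\bar\psi_1$ constant and $\bar\psi_2\propto e^{i{\bf qr}}$. At fixed $\varphi$ the field $\psi$ is Gaussian and has no $\psi\psi$ contractions. Each $\psi_\sigma$ in $\mathcal O$ can therefore be replaced by its conditional mean $\bar\psi_\sigma(1+\chi_\sigma)$, where $\langle\chi_\sigma\rangle=0$. To first order in $\tilde\varphi=\varphi-\langle\varphi\rangle$,
\begin{equation}
\chi_1({\bf k})=-\frac{i\tilde\varphi_{\bf k}}{\varepsilon_k},\qquad\chi_2({\bf k})=-\frac{i\tilde\varphi_{\bf k}}{\varepsilon_{|{\bf k}+{\bf q}|}}.
\end{equation}
Higher powers and higher cumulants of $\tilde\varphi$ contribute $O(1/N^2)$ to $C$. Put $\chi=\chi_1$ and $\gamma=\chi_2-\chi_1$, so that $\gamma({\bf k})=-2({\bf kq}/k^2)\chi({\bf k})+O(q^2)$. To first order in $q$,
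\begin{equation*}
\frac{\psi_1\nabla\psi_2-\psi_2\nabla\psi_1}{\bar\psi_1\bar\psi_2}=i{\bf q}(1+\chi)^2+\nabla\gamma+\chi\nabla\gamma-\gamma\nabla\chi .
\end{equation*}
All the averages we need reduce to one integral of the static interaction $U_k$,
\begin{equation}
I=\frac TN\int\frac{d{\bf k}}{(2\pi)^3}\frac{U_k}{\varepsilon_k^2}.
\end{equation}
They are $\langle\chi^2\rangle=-I$, $\langle\chi\nabla\gamma\rangle=-\langle\gamma\nabla\chi\rangle=\frac{2i}{3}I{\bf q}$ and $\langle(\nabla\gamma)^2\rangle=\frac43Iq^2$. Consequently,
\begin{align}
\frac{\langle\mathcal O\rangle}{\bar\psi_1^2\bar\psi_2^2}&=-q^2\left(1+6\langle\chi^2\rangle\right)+8i{\bf q}\langle\chi\nabla\gamma\rangle+\langle(\nabla\gamma)^2\rangle\nonumber\\
&=-q^2\left(1-6I+\tfrac{16}{3}I-\tfrac43I\right),
\end{align}
and
\begin{equation}\label{C}
C=1-2I+O(1/N^2).
\end{equation}
The static polarizations are $\Pi_T=m^2T/2k$ and $\Pi_0=4mn_0/k^2$, so $I$ is elementary:
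\begin{equation}\label{I}
I=\frac{8}{\pi^2N}\frac{\arctan\sqrt{4y-1}}{\sqrt{4y-1}},\qquad y=\frac{16n_0}{gm^3T^2},
\end{equation}
continued analytically to $y<1/4$. The fluctuation region is $y\lesssim1$, and $I\simeq(4/\pi^2N)\ln(1/y)$ as $y\to0$.

It remains to eliminate $n_0$. We subtract from Eq.~(\ref{n0}) its value at $n_0=0$, which is the critical density $n_c(T)$. The terms with $\omega\ne0$ give relative corrections $O(gn/T)$, and the static terms give
\begin{align}
n-n_c={}&n_0(1-I)-\frac{T^2}{N}\int\frac{d{\bf k}}{(2\pi)^3}\left(U_k-U_k|_{n_0=0}\right)\nonumber\\
&\times\int\frac{d{\bf p}}{(2\pi)^3}\frac{1}{\varepsilon_p^2}\Big(\frac{1}{\varepsilon_{|{\bf p}+{\bf k}|}}-\frac{1}{\varepsilon_k}\Big).
\end{align}
After angular averaging the double integral converges absolutely, since the difference of the two $U_k$ is $O(k)$ at small $k$ and $O(k^{-2})$ at large $k$. The inner integral is familiar from the theory of the $T_c$ shift \cite{BBZ}. With $s=p/k$, it is proportional to
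\begin{equation*}
\int_0^\infty\frac{ds}{s^2}\Big[\frac{1}{2s}\ln\Big|\frac{1+s}{1-s}\Big|-1\Big]=0.
\end{equation*}
Indeed, expansion of the logarithm gives $+1/2$ from $s<1$ and $-1/2$ from $s>1$. Therefore $n_0=(n-n_c)(1+I)$. The static term of Eq.~(\ref{nperp}) similarly gives $n_s\simeq n_\perp=(n-n_c)(1+\frac43I)$. The logarithms in these two expressions reproduce the exponents $2\beta=1-4/\pi^2N$ and $\nu=1-16/3\pi^2N$ found for $n_0$ and $n_s$ in Ref.~\cite{HP}.

In the drag, however, the whole function $I$ cancels from the product $Cn_0^2$. This is our third main result:
\begin{equation}\label{final}
\Delta=\frac{5}{24\pi}\,n_T\frac{g^2(n-n_c)^2}{T^2}\Big[1+O\Big(\frac{gn}{T}\Big)+O\Big(\frac1{N^2}\Big)\Big].
\end{equation}
With $t=T/T_c$, where $T_c$ is the transition temperature of the interacting gas, it reads to the same accuracy
\begin{equation}
\frac{\Delta}{n}=\frac{5\,\zeta^{4/3}(3/2)}{6\pi}\,(na^3)^{2/3}\,\frac{(1-t^{3/2})^2}{\sqrt t}.
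\end{equation}
The perturbative formula (\ref{high}) thus survives in the fluctuation region, provided $n_0$ is replaced by $n-n_c$. Neither the true condensate density nor the superfluid density may be used in its place.

At stronger coupling, $\kappa$ and the regular $1/N$ terms change. The logarithms do not, because they come from static modes with $U_k\simeq2k/m^2T$, independent of $g$. Exponentiating them in the usual way, we obtain at any coupling
\begin{equation}\label{exponent}
\Delta\propto(T_c-T)^{2+O(1/N^2)}.
\end{equation}
The natural guesses $\Delta\propto n_0^2$ and $\Delta\propto n_s^2$ would give the exponents $2-8/\pi^2N$ and $2-32/3\pi^2N$. In renormalization-group terms the exponent is $\nu(x_W-2)$, where Eq.~(\ref{C}) corresponds to the scaling dimension $x_W=4+32/3\pi^2N$ of $W$. This dimension belongs to the conformal data of the $O(2N)$ model, reviewed in Ref.~\cite{Henriksson}, and we do not claim it as new. What is new here is its role in the drag, together with the cancellation along the entire crossover in Eq.~(\ref{final}).

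\section{Conclusions}

We have determined the superfluid matrix of the $SU(N)$ Bose gas at all temperatures below $T_c$. It has two distinct eigenvalues, one of which is the superfluid density of Ref.~\cite{HP}. Their difference generalizes the Fil-Shevchenko drag to a gas screened by its thermal cloud. The leading thermal corrections to both eigenvalues were found to all orders in $1/N$, and the critical behavior of their difference through order $1/N^2$. These results rest on the $1/N$ expansion and on effective field theory, whose convergence we have not addressed. We have not calculated the $1/N^2$ term of the exponent in Eq.~(\ref{exponent}), which may matter for $N=2$, or the next order at intermediate temperatures and strong coupling. Equations (\ref{lowp}) and (\ref{final}) have no adjustable parameters once $m^*$ and $T_c$ are known, so they can be tested against the winding-number correlations of path-integral simulations of a binary mixture.

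\end{document}
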